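\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\n}{\mathbf n}
\newcommand{\z}{\mathbf z}
\newcommand{\cT}{\mathcal T}
\newcommand{\ST}{\mathcal{ST}}
\DeclareMathOperator{\fcone}{fcone}
\DeclareMathOperator{\aux}{aux}
\DeclareMathOperator{\cyc}{cycle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 52B20; Secondary 52B12, 05A15}

\begin{document}
\title[Perturbation by inclusion-exclusion]{Perturbation of transportation polytopes by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fu Liu's perturbation theorem for the multivariate generating function (MGF) of a polyhedron, and of Liu's spanning tree formulas for the MGFs of central transportation polytopes of order $kn\times n$ and their feasible cones. The proof is an induction on the number of defining inequalities. It uses no polar cones, triangulations or Euler characteristic. It also does not assume Brion's theorem, which comes out as the case of the constant perturbation.
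\end{abstract}

\maketitle

\section{Introduction}

The lattice points of a rational polyhedron $P\subseteq\R^D$ are recorded by its multivariate generating function, or MGF. This is the rational function $f(P,\z)$ given by the series $\sum_{\alpha\in P\cap\Z^D}\z^\alpha$. Brion's theorem \cite{brion} expresses it through the feasible cones $\fcone(P,v)$ at the vertices of $P$. When these cones are complicated, one would rather move the defining hyperplanes slightly and use the cones of the new polyhedron. Liu showed that doing so gives the correct answer.

\begin{thm}[{\cite[Theorems 1.1 and 3.1]{liu}}]\label{thm:pert}
Let $A$ be a real $N\times D$ matrix, and let $\bb(t)\in\R^N$ depend continuously on $t$ in an interval containing $0$. Assume that all the polyhedra $P(t)=\{x\mid Ax\le\bb(t)\}$ are non-empty, and put $P=P(0)$. Assume also that there are rational cones $K_1,\dots,K_\ell$ such that, for every $t\ne0$, the polyhedron $P(t)$ has exactly $\ell$ vertices $w_{t,1},\dots,w_{t,\ell}$ and $\fcone(P(t),w_{t,j})=K_j$.

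Then each limit $v_j=\lim_{t\to0}w_{t,j}$ exists and is a vertex of $P$. For every vertex $v$ of $P$,
\begin{equation}\label{equ:local}
f(\fcone(P,v),\z)=\sum_{j:\,v_j=v}f(K_j,\z).
\end{equation}
If the vertices of $P$ are lattice points, then
\begin{equation}\label{equ:global}
f(P,\z)=\sum_{j=1}^{\ell}\z^{v_j}f(K_j,\z).
\end{equation}
\end{thm}

Rationality of the $K_j$ is implicit in \cite{liu}, where the $f(K_j,\z)$ are rational functions. The polyhedra need not be bounded, simple or full-dimensional.

Liu's main application needs a few definitions. Let $\br\in\R^m$ and $\bc\in\R^n$ be positive vectors with the same coordinate sum. The {\it transportation polytope} $\cT(\br,\bc)$ consists of the nonnegative $m\times n$ matrices with row sums $\br$ and column sums $\bc$. It is {\it central} if $\br$ and $\bc$ are constant vectors. We index the entries of a matrix by the edges of the complete bipartite graph $K_{m,n}$, with rows as left vertices and columns as right vertices. The {\it auxiliary graph} $\aux(X)$ of a matrix $X$ is formed by the edges $e$ with $X_e\ne0$. For a spanning tree $T$ and an edge $e\notin E(T)$, the matrix $\cyc(T,e)$ has entries $1$ and $-1$ alternately around the cycle of $T\cup e$, with $1$ at $e$, and is zero elsewhere. Finally, $\ST_{k,n}$ is the set of spanning trees of $K_{kn,n}$ in which the first $n-1$ right vertices have degree $k+1$ and the last has degree $k$.

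\begin{thm}[{\cite[Theorem 1.2]{liu}}]\label{thm:central}
Let $a,k,n$ be positive integers, and let $\cT$ be the central transportation polytope of order $kn\times n$ with row sums $a$ and column sums $ka$. For each $T\in\ST_{k,n}$, exactly one vertex $M_T$ of $\cT$ satisfies $\aux(M_T)\subseteq T$. For every vertex $M$ of $\cT$,
\begin{equation}\label{equ:clocal}
f(\fcone(\cT,M),\z)=\sum_{\substack{T\in\ST_{k,n}\\ \aux(M)\subseteq T}}\ \prod_{e\notin E(T)}\frac1{1-\z^{\cyc(T,e)}}.
\end{equation}
Moreover,
\begin{equation}\label{equ:cglobal}
f(\cT,\z)=\sum_{T\in\ST_{k,n}}\z^{M_T}\prod_{e\notin E(T)}\frac1{1-\z^{\cyc(T,e)}}.
\end{equation}
\end{thm}

The case $k=1$ is the formula of De Loera, Liu and Yoshida \cite{dly} for the Birkhoff polytope, which they proved by triangulating polar cones. The proofs in \cite{dly} and \cite{liu} both rest on three substantial results (see \cite{barvinok}): the MGF extends to a valuation on rational polyhedra, polarity preserves linear relations among indicator functions, and Brion's theorem.

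We prove both theorems without assuming any of these. A linear dependence among the rows of $A$ gives an inclusion-exclusion relation that removes inequalities, and we can choose it to hold for $P$ and $P(t)$ at once. Repeating this step writes the two polyhedra as signed sums of cones with the same coefficients. We never compute these coefficients: looking at $P(t)$ near $w_{t,j}$ shows that the cones with that apex add up to $K_j$.

Several ingredients have precedents. Relations of this kind, and their use to shorten products of indicator functions of half-spaces, go back to Varchenko and Gelfand \cite{vg}. The relation for a simplex is the first step in the elementary proof of Brion's theorem by Beck, Haase and Sottile \cite{bhs}, which continues with a triangulation. The closest results to our Lemma \ref{lem:ie} are two explicit identities. Berline and Vergne \cite{bv} show that the Brianchon--Gram decomposition of a generic simple polytope stays valid as the polytope degenerates. Kuriki, Miwa and Hayter \cite[Theorem 2.1]{kmh} obtain a similar identity for an outward lexicographic perturbation from the abstract tubes of Naiman and Wynn \cite{nw}. Both start from an Euler-type relation over the faces. By leaving the coefficients unspecified, we need neither that relation nor genericity. Other decompositions of non-simple polytopes come from regular triangulations of normal cones \cite{haase} and from constant term extraction \cite{xxz}.

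Section \ref{sec:background} collects elementary facts on cones and MGFs, and Section \ref{sec:pert} proves Theorem \ref{thm:pert}. Section \ref{sec:trans} proves the few properties of transportation polytopes that we need, and Section \ref{sec:central} deduces Theorem \ref{thm:central}.

\section{Background}\label{sec:background}

We use only basic facts about polyhedra, as in \cite[Chapter 8]{schrijver}. A {\it cone} is a polyhedron of the form $\{u\mid Au\le0\}$. We call a polyhedron {\it rational} if it can be defined by $Ax\le\bb$ with $A$ rational; the vector $\bb$ may be real. The rows of $A$ are denoted by $\n_1,\dots,\n_N$.

\subsection{Feasible cones and indicator functions}

\begin{defn}
For a polyhedron $Q$ and any point $w\in\R^D$, let
\[\fcone(Q,w)=\{u\mid w+\delta u\in Q\text{ for all sufficiently small }\delta>0\}.\]
\end{defn}

This set is empty if $w\notin Q$. If $w\in Q=\{x\mid Ax\le\bb\}$, it is defined by the inequalities $\n_iu\le0$ for those $i$ that are {\it tight} at $w$, meaning that $\n_iw=b_i$. A point of $Q$ is a vertex exactly when its tight rows have rank $D$, that is, when its feasible cone contains no line.

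We write $[Q]$ for the indicator function of $Q$. The symbol $\equiv$ means equality modulo integer combinations of indicator functions of polyhedra that contain lines. The next lemma is a standard localization argument.

\begin{lem}\label{lem:loc}
Let $Q$ be a polyhedron with $[Q]\equiv\sum_i c_i[x_i+C_i]$, for finitely many integers $c_i$, points $x_i$ and cones $C_i$. Then for every $w\in\R^D$,
\[[\fcone(Q,w)]\equiv\sum_{i:\,x_i=w}c_i[C_i].\]
\end{lem}

\begin{proof}
Every polyhedron $R$ satisfies $[\fcone(R,w)](u)=\lim_{\delta\to0^+}[R](w+\delta u)$. So a linear relation among indicator functions of polyhedra remains true when each polyhedron is replaced by its feasible cone at $w$. A polyhedron containing a line is invariant under translation along that line, so its feasible cone is empty or contains a line. The feasible cone of $x_i+C_i$ is $C_i$ if $w=x_i$; otherwise it is empty or contains the line $\R(w-x_i)$.
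\end{proof}

\subsection{Multivariate generating functions}

We pass from series to rational functions in the usual algebraic way; see \cite{bhs}. A formal series $F=\sum_{\alpha\in\Z^D}a_\alpha\z^\alpha$ has {\it value} $p/q$ if $qF=p$ for Laurent polynomials $p$ and $q\ne0$. The value is unique, since $q'F=p'$ implies $q'p=qp'$. Values are additive, as one sees by taking a common denominator.

\begin{defn}
The {\it MGF} $f(Q,\z)$ of a polyhedron $Q$ is the value of the series $F_Q=\sum_{\alpha\in Q\cap\Z^D}\z^\alpha$, if this value exists.
\end{defn}

If $F_Q$ converges absolutely on an open set, its sum agrees with this rational function. Clearly $f(v+Q,\z)=\z^vf(Q,\z)$ for $v\in\Z^D$. The value exists in the following two cases.

\begin{itemize}
\item[(a)] Let $Q$ be a rational polyhedron containing a line. Then $Q+u=Q$ for some nonzero $u\in\Z^D$. Hence $(1-\z^u)F_Q=0$ and $f(Q,\z)=0$.
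\item[(b)] Let $Q=x+\sum_i\R_{\ge0}r_i$ with linearly independent $r_i\in\Z^D$. Then $\prod_i(1-\z^{r_i})F_Q$ is the finite sum of $\z^\alpha$ over the lattice points of $x+\sum_i[0,1)r_i$.
\end{itemize}

Existence for all rational polyhedra will follow from Lemma \ref{lem:ie}.

\section{The perturbation theorem}\label{sec:pert}

We first prove a version of Theorem \ref{thm:pert} for indicator functions.

\begin{thm}\label{thm:ind}
Assume the hypotheses of Theorem \ref{thm:pert}, except that the $K_j$ need not be rational.
\begin{itemize}
\item[(i)] As $t\to0$, each $w_{t,j}$ converges to a vertex $v_j$ of $P$, and $P\subseteq v_j+K_j$.
\item[(ii)] We have $[P]\equiv\sum_j[v_j+K_j]$. For every vertex $v$ of $P$, we have $[\fcone(P,v)]\equiv\sum_{j:\,v_j=v}[K_j]$.
\end{itemize}
\end{thm}

The idea of the proof can be seen with three inequalities.

\begin{ex}
For $t\ge0$, define $P(t)\subseteq\R^2$ by $x\ge0$, $y\ge0$ and $x+y\ge t$. Let $h_1,h_2,h_3$ be the indicator functions of these half-planes. No point violates the first two inequalities and satisfies the third, so $(1-h_1)(1-h_2)h_3=0$. Thus
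\[[P(t)]=h_1h_3+h_2h_3-h_3\equiv h_1h_3+h_2h_3.\]
For $t>0$, the two terms on the right are the cones at the two vertices of $P(t)$. The same identity holds at $t=0$, where it gives
\[\frac1{(1-z_1)(1-z_2)}=\frac1{(1-z_2)(1-z_1/z_2)}+\frac1{(1-z_1)(1-z_2/z_1)}.\]
\end{ex}

For $I\subseteq[N]=\{1,\dots,N\}$, let
\[P_I(t)=\{x\mid\n_ix\le b_i(t)\text{ for all }i\in I\}.\]
Call $I$ {\it independent} if the rows $\n_i$, $i\in I$, are linearly independent, and a {\it basis} if in addition $|I|=D$. If $I$ is independent but not a basis, then $P_I(t)$ contains a line. For a basis $B$ we have $P_B(t)=x_B(t)+C_B$. Here $x_B(t)$ is the point at which all $i\in B$ are tight, and $C_B=\{u\mid\n_iu\le0\text{ for all }i\in B\}$ is generated by $D$ linearly independent vectors.

\begin{lem}\label{lem:ie}
Suppose that $\bb(t)$ is continuous at $0$ and every $P(t)$ is non-empty. For each $t$ close enough to $0$, there are integers $c_I$ such that
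\[[P(s)]=\sum_{I\text{ independent}}c_I\,[P_I(s)]\qquad\text{for both }s=0\text{ and }s=t.\]
\end{lem}

\begin{proof}
We use induction on $N$. If $[N]$ is independent, there is nothing to prove. Otherwise, fix $\lambda\ne0$ with $\sum_i\lambda_i\n_i=0$, and put $\beta(s)=\sum_i\lambda_ib_i(s)$. For $t$ close to $0$, the numbers $\beta(0)$ and $\beta(t)$ do not have opposite signs. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume that both are $\le0$. We may also assume that $S=\{i\mid\lambda_i<0\}$ is non-empty. Indeed, if $\lambda\ge0$, then $\beta(0),\beta(t)\ge0$ because $P(0)$ and $P(t)$ are non-empty; so both vanish, and we can use $-\lambda$.

Let $s\in\{0,t\}$, and let $h_i$ be the indicator function of $\{x\mid\n_ix\le b_i(s)\}$. No point $x$ violates all the inequalities in $S$ and satisfies all the others, since this would give $0=\sum_i\lambda_i\n_ix<\beta(s)\le0$. Therefore
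\[0=\prod_{i\in S}(1-h_i)\prod_{i\notin S}h_i=\sum_{[N]\setminus S\,\subseteq\,I\,\subseteq\,[N]}(-1)^{|I\cap S|}\,[P_I(s)].\]
Solving for the term $I=[N]$ expresses $[P(s)]$ through the $[P_I(s)]$ with $|I|<N$, with the same integer coefficients for both values of $s$. These polyhedra are non-empty, so the induction hypothesis applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Take $t\ne0$ so small that Lemma \ref{lem:ie} applies and that, for every $i$ and every basis $B$,
\begin{equation}\label{equ:sign}
\text{if $b_i(0)-\n_ix_B(0)\ne0$, then $b_i(t)-\n_ix_B(t)$ has the same sign.}
\end{equation}
Let $W$ be the set of all the points $x_B(t)$. It contains the vertices of $P(t)$. For $w=x_B(t)$, put $\overline w=x_B(0)$. By \eqref{equ:sign}, an index that is tight at $w$ for $\bb(t)$ is tight at $\overline w$ for $\bb(0)$. In particular, $\overline w$ does not depend on the choice of $B$.

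(i) Let $v=\overline{w_{t,j}}$. By \eqref{equ:sign}, $v$ lies in $P$, and so it is a vertex of $P$. The rows tight at $w_{t,j}$ define $K_j$ and are tight at $v$. Hence
\[v\in P\subseteq v+K_j.\]
If $v'$ also has this property, then $\pm(v-v')\in K_j$, and $v=v'$ because $K_j$ contains no line. So $v$ is the same point $v_j$ for all small $t$. Finally, $|w_{t,j}-v_j|\le\max_B|x_B(t)-x_B(0)|$, which tends to $0$.

(ii) Lemma \ref{lem:ie} gives
\begin{equation}\label{equ:bases}
[P(s)]\equiv\sum_{B\text{ basis}}c_B\,[x_B(s)+C_B]\qquad(s=0,\,t).
\end{equation}
By Lemma \ref{lem:loc} and the case $s=t$, every $w\in W$ satisfies
\[[\fcone(P(t),w)]\equiv\sum_{B:\,x_B(t)=w}c_B[C_B].\]
Now take $s=0$ in \eqref{equ:bases} and group the terms according to $x_B(t)$:
\[[P]\equiv\sum_{w\in W}\ \sum_{B:\,x_B(t)=w}c_B[\overline w+C_B]\equiv\sum_{w\in W}[\overline w+\fcone(P(t),w)].\]
Unless $w$ is a vertex of $P(t)$, its feasible cone is empty or contains a line. Hence $[P]\equiv\sum_j[v_j+K_j]$. Applying Lemma \ref{lem:loc} to this congruence at $v$ gives the second one.
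\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Lemma \ref{lem:ie} with constant $\bb(t)$ writes the indicator function of any non-empty rational polyhedron as a combination of those of types (a) and (b). So every rational polyhedron has an MGF. If $A$ is rational, then so are all the polyhedra in the proof of Theorem \ref{thm:ind}, including the discarded ones with lines. The latter have MGF zero by (a). Taking MGFs in Theorem \ref{thm:ind}(ii) therefore gives \eqref{equ:local} and \eqref{equ:global}.

If $A$ is irrational, we change the defining system. We may assume $\ell\ge1$, since otherwise $P$ contains a line and its MGF is zero by the usual convention. Put $w_{0,j}=v_j$. We claim that $P(t)=\bigcap_j(w_{t,j}+K_j)$ for all $t$. The inclusion $\subseteq$ is clear for $t\ne0$, and is Theorem \ref{thm:ind}(i) for $t=0$. Conversely, fix $t_0\ne0$. Each $\n_i$ attains its maximum on $P(t_0)$ at a vertex, so it is nonpositive on some $K_j$. Then $\n_ix\le\n_iw_{t,j}\le b_i(t)$ on $w_{t,j}+K_j$, which proves the claim. Write $K_j=\{u\mid A_ju\le0\}$ with $A_j$ rational. Then $P(t)$ is defined by the system $A_jx\le A_jw_{t,j}$, $1\le j\le\ell$. Its right-hand side is continuous at $0$, which is the only continuity we have used, so the rational case applies.
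\end{proof}

\section{Transportation polytopes and spanning trees}\label{sec:trans}

The {\it margins} of a matrix are its row and column sums. The following facts are classical; see \cite[Chapter 6]{ykk}.

\begin{lem}\label{lem:tree}
Consider real $m\times n$ matrices.
\begin{itemize}
\item[(i)] A matrix whose auxiliary graph lies in a given forest is determined by its margins. It is integral if its margins are.
\item[(ii)] The auxiliary graph of a vertex of $\cT(\br,\bc)$ is a forest.
\item[(iii)] If $X\in\cT(\br,\bc)$ and $\aux(X)$ is a spanning tree $T$, then $X$ is a vertex. Its feasible cone is a rational cone $K_T$ that depends only on $T$, and
\[f(K_T,\z)=\prod_{e\notin E(T)}\frac1{1-\z^{\cyc(T,e)}}.\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The entry on the edge at a leaf equals the margin of that leaf. Delete the edge, subtract its entry from the margins of its endpoints, and use induction.

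(ii) Suppose $X\in\cT(\br,\bc)$ and $\aux(X)$ contains a cycle. Let $Y$ have entries $1$ and $-1$ alternately around this cycle, and zero elsewhere. Then $X\pm\delta Y\in\cT(\br,\bc)$ for small $\delta$, so $X$ is not a vertex.

(iii) The feasible cone $K_T$ consists of the matrices $Y$ with zero margins and $Y_e\ge0$ for all $e\notin E(T)$. Every $Y$ with zero margins satisfies
\[Y=\sum_{e\notin E(T)}Y_e\,\cyc(T,e),\]
by (i) applied to the difference of the two sides. So $K_T$ contains no line, and its lattice points are the nonnegative integer combinations of the linearly independent matrices $\cyc(T,e)$.
\end{proof}

\section{Central transportation polytopes of order $kn\times n$}\label{sec:central}

Let $m=kn$. We keep the row sums $\br=(a,\dots,a)$ and perturb only the column sums:
\[\bc(t)=(ka+t,\ \dots,\ ka+t,\ ka-(n-1)t),\qquad0\le t<a/n.\]
Put $P(t)=\cT(\br,\bc(t))$, so that $P(0)=\cT$. Each $P(t)$ is non-empty, since it contains the matrix with all rows equal to $\bc(t)/m$.

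Up to rescaling, this is the perturbation used by Liu, and the degree count that ends the next proof is taken from \cite[Theorem 6.1]{liu}. Transportation polytopes whose vertices have prescribed degrees were studied earlier by Balinski and Rispoli \cite{br}.

\begin{lem}\label{lem:vert}
There are matrices $M_T$ and $Y_T$, for $T\in\ST_{k,n}$, both vanishing outside $T$, with the following property. For $0<t<a/n$, the vertices of $P(t)$ are exactly the matrices $M_T+tY_T$, and $\aux(M_T+tY_T)=T$.
\end{lem}

\begin{proof}
Root $T\in\ST_{k,n}$ at the last right vertex. Then every right vertex has $k$ children. Let $M_T$ have entry $a$ on the edge from each left vertex to its parent, and zero elsewhere. Its margins are $\br$ and $\bc(0)$.

For each $j<n$, put $1,-1,\dots,1,-1$ along the path from the $j$th right vertex to the root, and let $Y_T$ be the sum of these $n-1$ matrices. It has zero row sums and column sums $(1,\dots,1,-(n-1))$. Its entry is positive on the edge from a right vertex to its parent, and at least $-(n-1)$ on the edge from a left vertex to its parent. Hence $M_T+tY_T$ lies in $P(t)$ and has auxiliary graph $T$. It is a vertex by Lemma \ref{lem:tree}(iii).

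Conversely, let $X$ be a vertex of $P(t)$. Its entries are at most $a$. The first $n-1$ column sums exceed $ka$, and the last exceeds $(k-1)a$. So the right degrees of $\aux(X)$ are at least $k+1,\dots,k+1,k$. These numbers add up to $m+n-1$, which is the largest possible number of edges in the forest $\aux(X)$. Thus $\aux(X)$ is a tree $T\in\ST_{k,n}$, and $X=M_T+tY_T$ by Lemma \ref{lem:tree}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Write each margin condition as two inequalities. Then $P(t)$ is defined by a system $Ax\le\bb(t)$ with a fixed integer matrix $A$. By Lemmas \ref{lem:vert} and \ref{lem:tree}(iii), Theorem \ref{thm:pert} applies, with cones $K_T$ and limit vertices $M_T$ indexed by $T\in\ST_{k,n}$. The vertices of $\cT$ are lattice points by Lemma \ref{lem:tree}(i) and (ii). By Lemma \ref{lem:tree}(i) again, a vertex $M$ of $\cT$ equals $M_T$ if and only if $\aux(M)\subseteq T$. Substituting the formula for $f(K_T,\z)$ into \eqref{equ:local} and \eqref{equ:global} gives \eqref{equ:clocal} and \eqref{equ:cglobal}.
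\end{proof}

\begin{thebibliography}{99}

\bibitem{br}
M.~L. Balinski and F.~J. Rispoli, \emph{Signature classes of transportation polytopes}, Math. Programming \textbf{60} (1993), 127--144.

\bibitem{barvinok}
A.~Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, Z\"urich, 2008.

\bibitem{bhs}
M.~Beck, C.~Haase, and F.~Sottile, \emph{Formulas of Brion, Lawrence, and Varchenko on rational generating functions for cones}, Math. Intelligencer \textbf{31} (2009), 9--17; arXiv:math/0506466.

\bibitem{bv}
N.~Berline and M.~Vergne, \emph{Analytic continuation of a parametric polytope and wall-crossing}, arXiv:1104.1885.

\bibitem{brion}
M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{dly}
J.~A. De~Loera, F.~Liu, and R.~Yoshida, \emph{A generating function for all semi-magic squares and the volume of the Birkhoff polytope}, J. Algebraic Combin. \textbf{30} (2009), 113--139; arXiv:math/0701866.

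\bibitem{haase}
C.~Haase, \emph{Polar decomposition and Brion's theorem}, arXiv:math/0312095.

\bibitem{kmh}
S.~Kuriki, T.~Miwa, and A.~J. Hayter, \emph{Abstract tubes associated with perturbed polyhedra with applications to multidimensional normal probability computations}, arXiv:1110.2824.

\bibitem{liu}
F.~Liu, \emph{Perturbation of transportation polytopes}, J. Combin. Theory Ser. A \textbf{120} (2013), 1539--1561; arXiv:1203.0815.

\bibitem{nw}
D.~Q. Naiman and H.~P. Wynn, \emph{Abstract tubes, improved inclusion-exclusion identities and inequalities and importance sampling}, Ann. Statist. \textbf{25} (1997), 1954--1983.

\bibitem{schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\bibitem{vg}
A.~N. Varchenko and I.~M. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

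\bibitem{xxz}
G.~Xin, X.~Xu, and Z.~Zhang, \emph{A combinatorial simplicial cone decomposition}, arXiv:2501.06691.

\bibitem{ykk}
V.~A. Yemelichev, M.~M. Kovalev, and M.~K. Kravtsov, \emph{Polytopes, graphs and optimisation}, Cambridge University Press, Cambridge, 1984.

\end{thebibliography}

\end{document}
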